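\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\Fq{\mathbb{F}_q}
\def\GL{\mathrm{GL}}
\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\Tr{\operatorname{Tr}}
\def\cV{\mathcal{V}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\newcommand{\sm}[6]{{$\begin{bmatrix}#1&#2&#3\\ #2&#4&#5\\ #3&#5&#6\end{bmatrix}$}}

\title{A short proof of the classification of nets of conics\\
with a double line in $\PG(2,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alnajjarine and Lavrauw proved that, for $q$ even, the nets of conics in $\PG(2,q)$ having a
double line among their members form $18$ orbits under $\PGL(3,q)$. They also gave
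representatives and point-orbit distributions for the associated planes of $\PG(5,q)$. We give
an elementary proof of the full statement which uses no earlier classification of linear
systems of conics. Reducing a net modulo the squares of linear forms leaves at most four free
coefficients. In one case these are the coefficients of a binary cubic form, and in the other
cases they are normalised by a few substitutions. The same argument applies to every even $q$,
including $q=2$.
\end{abstract}

\textbf{Keywords:} Nets of Conics, Double Lines, Binary Cubic Forms, Veronese Surface

\section{Introduction}

A net of conics in $\PG(2,q)$ is given by a $3$-dimensional vector space of quadratic forms in
$\Fq[X,Y,Z]$, and two nets are equivalent if a linear change of variables takes one to the
other. The study of linear systems of conics over finite fields goes back to Dickson
\cite{dickson}, who treated pencils for $q$ odd. Partial lists of nets were given by Wilson
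\cite{wilson} for $q$ odd and by Campbell \cite{campbell} for $q$ even.

More recent work replaces a linear system by a subspace of $\PG(5,q)$, and studies its orbit
under a group $K\cong\PGL(3,q)$ preserving the Veronese surface $\cV(\Fq)$. In this way Lavrauw
and Popiel \cite{lines} classified lines, and Lavrauw, Popiel and Sheekey \cite{nets}
classified the nets with a double line for $q$ odd. For $q$ even, Alnajjarine and Lavrauw
determined the planes meeting $\cV(\Fq)$ in \cite{planesqeven}. Combining this with
\cite{CSRD,webs,lines}, they obtained the following theorem \cite[Theorem~1.1]{AL}. The
notation is explained in Section~\ref{pre}.

\begin{Theorem}\label{main}
Let $q$ be even. The nets of conics in $\PG(2,q)$ which contain a double line form exactly
$18$ orbits under $\PGL(3,q)$. For any choice of parameters allowed by its caption,
Table~\ref{reps} contains one plane from each of the corresponding $K$-orbits in $\PG(5,q)$,
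together with its point-orbit distribution.
\end{Theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{main}. In characteristic
two the squares of linear forms make up a $3$-dimensional space $\cS$ of quadratic forms, and
we sort the nets $\cN$ by their intersection with $\cS$. If $\dim(\cN\cap\cS)\geq2$, there are
five normal forms. If $\cN\cap\cS=\langle Z^2\rangle$, then in suitable coordinates
\[
\cN=\langle Z^2,\ XZ+aX^2+bY^2,\ YZ+cX^2+dY^2\rangle
\quad\text{or}\quad
\cN=\langle Z^2,\ XY+aX^2+bY^2,\ XZ+cX^2+dY^2\rangle .
\]
The first family is parametrised by binary cubic forms, of which there are six kinds. Three
substitutions reduce the second family to seven nets. So there are at most $5+6+7=18$ orbits,
and it remains to see that the $18$ planes of Table~\ref{reps} are pairwise inequivalent. This
is read off from their determinants and their points of low rank.

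Section~\ref{pre} fixes the notation and contains three elementary lemmas. The normal forms
are found in Sections~\ref{several} and~\ref{one}, and the proof of Theorem~\ref{main} is
completed in Section~\ref{planes}. Section~\ref{comparison} relates the argument to the
earlier literature.

\begin{table}[!htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccc@{\qquad}ccc}
\toprule
Orbit & $M_\pi$ & $OD_0(\pi)$ & Orbit & $M_\pi$ & $OD_0(\pi)$\\ \midrule
$\Sigma_1$ & \sm{x}{y}{\cdot}{z}{\cdot}{\cdot} & $[q+1,1,q^2-1,0]$ &
$\Sigma_{\cN}$ & \sm{\cdot}{x}{y}{\cdot}{z}{\cdot} & $[0,q^2+q+1,0,0]$\\ \addlinespace
$\Sigma_3$ & \sm{x}{\cdot}{z}{y}{\cdot}{\cdot} & $[2,1,2q-2,q^2-q]$ &
$\Sigma_{16}$ & \sm{\cdot}{x}{z}{z}{y}{\cdot} & $[0,q+1,0,q^2]$\\ \addlinespace
$\Sigma_4$ & \sm{x}{\cdot}{z}{y}{z}{\cdot} & $[2,1,2q-2,q^2-q]$ &
$\Sigma_{17}$ & \sm{\cdot}{x}{y}{z}{\cdot}{z} & $[0,q+1,q,q^2-q]$\\ \addlinespace
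$\Sigma_7$ & \sm{x}{y}{z}{\cdot}{\cdot}{\cdot} & $[1,q+1,q^2-1,0]$ &
$\Sigma_{18}$ & \sm{x}{y}{z}{cz}{x+z}{\cdot} & $[0,1,0,q^2+q]$\\ \addlinespace
$\Sigma_8$ & \sm{x}{y}{\cdot}{\cdot}{z}{\cdot} & $[1,q+1,q-1,q^2-q]$ &
$\Sigma_{19}$ & \sm{x}{y}{\cdot}{y+z}{z}{x} & $[0,1,3q,q^2-2q]$\\ \addlinespace
$\Sigma_9$ & \sm{x}{y}{\cdot}{z}{z}{\cdot} & $[1,1,2q-1,q^2-q]$ &
$\Sigma_{20}$ & \sm{x}{y}{bx}{cx+y+z}{z}{x} & $[0,1,q,q^2]$\\ \addlinespace
$\Sigma_{10}$ & \sm{x}{y}{\cdot}{z}{\cdot}{z} & $[1,1,2q-1,q^2-q]$ &
$\Sigma_{21}$ & \sm{x}{x+az}{\cdot}{z}{y}{\cdot} & $[0,1,2q,q^2-q]$\\ \addlinespace
$\Sigma_{11}$ & \sm{x}{y}{\cdot}{z}{z}{x+z} & $[1,1,q-1,q^2]$ &
$\Sigma_{22}$ & \sm{x}{x+z}{z}{z}{y}{\cdot} & $[0,1,q,q^2]$\\ \addlinespace
$\Sigma_{15}$ & \sm{x}{y}{z}{z}{\cdot}{\cdot} & $[1,1,q-1,q^2]$ &
$\Sigma_{23}$ & \sm{x}{az}{x}{z}{y}{\cdot} & $[0,1,2q,q^2-q]$\\
\bottomrule
\end{tabular}
\caption{\label{reps}The planes of \cite[Table~1]{AL}, with dots for zeros. For $\Sigma_{18}$,
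the polynomial $T^3+T+c$ has no root in $\Fq$ (see Remark~\ref{parameter}). For $\Sigma_{20}$,
$b\neq1$ and $\Tr(c/(1+b^2))=1$. For $\Sigma_{21}$ and $\Sigma_{23}$, $\Tr(a)=1$.}
\end{table}

\section{Preliminaries}\label{pre}

From now on $q$ is a power of $2$, and dimensions are vector space dimensions. Every element
of $\Fq$ has a unique square root, and $\{s^2+s:s\in\Fq\}$ is the kernel of the trace
$\Tr:\Fq\to\mathbb{F}_2$. Consequently, for $\beta\neq0$, the polynomial $T^2+\beta T+\gamma$
has a root in $\Fq$ if and only if $\Tr(\gamma/\beta^2)=0$.

Let $\cL$ and $\cQ$ be the spaces of linear and of quadratic forms in $X,Y,Z$. A {\it net} is
a $3$-dimensional subspace $\cN$ of $\cQ$. Its {\it double lines} are given by the non-zero
elements of $\cN\cap\cS$, where
\[
\cS=\{\ell^2:\ell\in\cL\}=\langle X^2,Y^2,Z^2\rangle .
\]
The map $\ell\mapsto\ell^2$ is a semilinear bijection from $\cL$ to $\cS$.

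\subsection{Nets and planes of $\PG(5,q)$}

We represent points of $\PG(5,q)$ by symmetric matrices, and pair these with quadratic forms
as follows:
\[
M=\begin{bmatrix}y_0&y_1&y_2\\ y_1&y_3&y_4\\ y_2&y_4&y_5\end{bmatrix},\qquad
\begin{aligned}
f&=f_0X^2+f_1XY+f_2XZ+f_3Y^2+f_4YZ+f_5Z^2,\\
(f,M)&=f_0y_0+f_1y_1+\dots+f_5y_5 .
\end{aligned}
\]
The group $K$ consists of the projectivities $M\mapsto AMA^T$ with $A\in\GL(3,q)$. The points
of rank one, $M=uu^T$, form the {\it Veronese surface} $\cV(\Fq)$. These matrices span the
space of symmetric matrices and satisfy $(f,uu^T)=f(u)$, so $(f,AMA^T)=(f\circ A,M)$ for all
$M$. Hence $\cN\mapsto\cN^\perp$ induces a bijection between the $\PGL(3,q)$-orbits of nets
and the $K$-orbits of planes.

The {\it nucleus plane} is $\pi_{\cN}=\cS^\perp$. It is $K$-invariant and consists of the
matrices with zero diagonal. These are alternating, so all its points have rank two.

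\begin{Lemma}\label{duality}
A net $\cN$ contains a double line if and only if the plane $\cN^\perp$ meets $\pi_{\cN}$.
\end{Lemma}
\begin{proof}
We have $\dim(\cN^\perp\cap\cS^\perp)=6-\dim(\cN+\cS)=\dim(\cN\cap\cS)$.
\end{proof}

\subsection{Invariants}

The {\it point-orbit distribution} of a plane $\pi$ is the $K$-invariant
$OD_0(\pi)=[r_1,r_{2,n},r_{2,s},r_3]$. Its entries count, in this order, the points of $\pi$
of rank one, those in $\pi_{\cN}$, the other points of rank two, and those of rank three.

Write the general point of $\pi$ as a matrix $M_\pi$ of linear forms in $x,y,z$, and put
$\Delta_\pi=\det M_\pi$. Since $\det(AMA^T)=(\det A)^2\det M$, the polynomial $\Delta_\pi$ is
a $K$-invariant up to a non-zero scalar and an invertible linear substitution. In
characteristic two,
\begin{equation}\label{det}
\det M=y_0y_3y_5+y_0y_4^2+y_3y_2^2+y_5y_1^2 .
\end{equation}
A non-zero matrix $M$ has rank one if and only if
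\begin{equation}\label{rankone}
y_1^2=y_0y_3,\qquad y_2^2=y_0y_5,\qquad y_4^2=y_3y_5 ,
\end{equation}
since these equations say that $M=uu^T$ for $u=(\sqrt{y_0},\sqrt{y_3},\sqrt{y_5})^T$. Finally,
if $n$ is the number of zeros of $\Delta_\pi$ in $\PG(2,q)$, then
\begin{equation}\label{od}
OD_0(\pi)=[\,r_1,\ r_{2,n},\ n-r_1-r_{2,n},\ q^2+q+1-n\,].
\end{equation}

\subsection{Quadratic and cubic forms}

\begin{Lemma}\label{hyperplane}
Every $5$-dimensional subspace of $\cQ$ containing $\cS$ equals $\cS+\ell\cL$ for some
non-zero $\ell\in\cL$.
\end{Lemma}
\begin{proof}
The subspace has an equation $\alpha f_4+\beta f_2+\gamma f_1=0$. Put
$\ell=\alpha X+\beta Y+\gamma Z$. The forms $\ell X$, $\ell Y$, $\ell Z$ satisfy this equation,
and $\cS+\ell\cL$ has dimension $5$ because $\cS\cap\ell\cL=\langle\ell^2\rangle$.
\end{proof}

The next lemma is classical, being a form of the description of the orbits of planes under the
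group of the twisted cubic \cite[Chapter~21]{hirsch}. We include its proof.

\begin{Lemma}\label{cubics}
Up to invertible linear substitutions and non-zero scalars, there are six binary cubic forms
over $\Fq$, counting the zero form.
\end{Lemma}
\begin{proof}
A non-zero form is determined up to a scalar by its three roots in
$\PG(1,\overline{\mathbb{F}}_q)$, counted with multiplicity, and $\sigma:t\mapsto t^q$
permutes these roots. There are five patterns, all of which occur: a triple root; a double and
a simple root; and three distinct roots of which $3$, $1$ or $0$ are $\Fq$-rational. In the
first two patterns the roots are rational, and the $2$-transitivity of $\PGL(2,q)$ gives one
class each.

Now take two forms with distinct roots $R_1,R_2,R_3$ and $R_1',R_2',R_3'$ and with the same
pattern. Number the roots so that $\sigma$ permutes the indices of both triples in the same
way. There is a unique projectivity $g$ over $\overline{\mathbb{F}}_q$ with $g(R_i)=R_i'$ for
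all $i$. Its conjugate $g^\sigma$ has the same property, so $g^\sigma=g$. A matrix of $g$ with
one entry equal to $1$ therefore has all its entries in $\Fq$.
\end{proof}

\begin{Remark}\label{parameter}
The parameter of $\Sigma_{18}$ exists, since $t\mapsto t^3+t$ takes the value $0$ twice and so
is not surjective on $\Fq$. In \cite{AL}, where the table is stated for $q>2$, the condition
on $c\neq0$ is that $\Tr(c^{-1})=\Tr(1)$ and that $c$ is {\it non-admissible}, that is, not of
the form $(v+v^{-1})/(1+v+v^{-1})^3$ with $v\in\Fq\setminus\mathbb{F}_4$. By the criterion of
Berlekamp, Rumsey and Solomon \cite{BRS}, as stated in \cite[Section~2.1]{planesqeven}, this
holds if and only if $T^3+T+c$ has no root in $\Fq$. The two tables thus have the same
parameters. The criterion plays no other role here.
\end{Remark}

\section{Nets containing more than one double line}\label{several}

\begin{Theorem}\label{five}
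A net $\cN$ with $\dim(\cN\cap\cS)\geq2$ is equivalent to $\cS$, or to
$\langle X^2,Y^2,f\rangle$ where $f$ is one of
\[
XY,\qquad XY+Z^2,\qquad XZ,\qquad XZ+Z^2 .
\]
\end{Theorem}
\begin{proof}
Suppose that $\cN\neq\cS$, and choose coordinates with $\cN\cap\cS=\langle X^2,Y^2\rangle$.
Then $\cN=\langle X^2,Y^2,f\rangle$, where
\[
f=\alpha XY+mZ+eZ^2,\qquad m\in\langle X,Y\rangle,\quad \alpha,e\in\Fq ,
\]
and $f$ only matters modulo $\langle X^2,Y^2\rangle$. If $m=0$, then $\alpha\neq0$ and we may
take $\alpha=1$. If $m\neq0$, we change the basis of $\langle X,Y\rangle$ so that $m=X$, and
then the substitution $Z\mapsto Z+\alpha Y$ removes the term in $XY$. So $f=XY+eZ^2$ or
$f=XZ+eZ^2$. If $e\neq0$, substitute $X\mapsto eX$ and divide $f$ by $e$.
\end{proof}

\section{Nets containing exactly one double line}\label{one}

Let $\cN$ be a net with $\cN\cap\cS=\langle Z^2\rangle$. Then $\cN+\cS$ has dimension $5$, so
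by Lemma~\ref{hyperplane}
\begin{equation}\label{ell}
\cN+\cS=\cS+\ell\cL
\end{equation}
for some non-zero linear form $\ell$. We distinguish two cases, according to whether $\ell$ is
a multiple of $Z$.

\begin{Theorem}\label{six}
The nets with $\ell\in\langle Z\rangle$ lie in at most six orbits.
\end{Theorem}
\begin{proof}
By \eqref{ell}, $\cN$ contains unique forms of the shape
\[
f=XZ+aX^2+bY^2,\qquad g=YZ+cX^2+dY^2 ,
\]
and $\cN=\langle Z^2,f,g\rangle$. The net is determined by the binary cubic form
\[
F=Yf+Xg=cX^3+aX^2Y+dXY^2+bY^3 .
\]
Consider new coordinates $X'=\alpha X+\beta Y$, $Y'=\gamma X+\delta Y$, $Z'=\lambda Z$, with
$\lambda(\alpha\delta+\beta\gamma)\neq0$. Since
$\langle X'^2,Y'^2\rangle=\langle X^2,Y^2\rangle$, the forms which take over the roles of $f$
and $g$ are $f'=\lambda(\alpha f+\beta g)$ and $g'=\lambda(\gamma f+\delta g)$. The new cubic
is therefore
\[
Y'f'+X'g'=\lambda(\alpha\delta+\beta\gamma)F ,
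\]
written in terms of $X'$ and $Y'$. So a change of coordinates allows us to apply any invertible
linear substitution to $F$, and to multiply it by any non-zero scalar. The result follows from
Lemma~\ref{cubics}.
\end{proof}

\begin{Theorem}\label{seven}
The nets with $\ell\notin\langle Z\rangle$ lie in at most seven orbits.
\end{Theorem}
\begin{proof}
Choose coordinates with $X=\ell$. By \eqref{ell},
\[
\cN=\langle Z^2,\ XY+aX^2+bY^2,\ XZ+cX^2+dY^2\rangle
\]
for some $a,b,c,d\in\Fq$. For $s,t,u,v\in\Fq$ with $uv\neq0$, the following substitutions
preserve this shape, and replace $(a,b,c,d)$ by the quadruple shown:
\begin{align*}
&\text{(A)}\quad Y\mapsto Y+sX: && (a+s+bs^2,\ b,\ c+ds^2,\ d),\\
&\text{(B)}\quad Y\mapsto Y+tZ: && (a+tc,\ b+td,\ c,\ d),\\
&\text{(C)}\quad Y\mapsto uY,\ Z\mapsto vZ: && (a/u,\ bu,\ c/v,\ du^2/v).
\end{align*}
In (B) we have discarded multiples of $Z^2$ and added $t$ times the third generator to the
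second. In (C) we have rescaled the generators.

If $d\neq0$, use (A) to make $c=0$, and then (B) to make $b=0$. By (C) we arrive at
$(0,0,0,1)$ or $(1,0,0,1)$.

If $d=0$ and $c\neq0$, use (B) to make $a=0$. By (C) we arrive at $(0,0,1,0)$ or $(0,1,1,0)$.

If $b=c=d=0$, then (A) gives $(0,0,0,0)$.

If $c=d=0$ and $b\neq0$, use (C) to make $b=1$. Now (A) adds an arbitrary element $s+s^2$ of
trace zero to $a$. We arrive at $(0,1,0,0)$ or $(\varepsilon,1,0,0)$, where $\varepsilon$ is a
fixed element of trace one.
\end{proof}

\section{Planes intersecting $\pi_{\cN}$}\label{planes}

We now turn to the planes of Table~\ref{reps}, and refer to each by the label of its row.

\begin{Lemma}\label{distributions}
The planes of Table~\ref{reps} have the invariants shown in Table~\ref{data}. In particular,
they all meet $\pi_{\cN}$, and their point-orbit distributions are those stated in
Table~\ref{reps}.
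\end{Lemma}

\begin{table}[!htbp]
\centering\small
\begin{tabular}{lllll}
\toprule
$\pi$ & $\Delta_\pi$ & $n$ & $\pi\cap\cV(\Fq)$ & $\pi\cap\pi_{\cN}$\\ \midrule
$\Sigma_1$    & $0$               & $q^2+q+1$ & $y^2=xz$    & $x=z=0$\\
$\Sigma_3$    & $yz^2$            & $2q+1$    & $z=xy=0$    & $x=y=0$\\
$\Sigma_4$    & $(x+y)z^2$        & $2q+1$    & $z=xy=0$    & $x=y=0$\\
$\Sigma_7$    & $0$               & $q^2+q+1$ & $y=z=0$     & $x=0$\\
$\Sigma_8$    & $xz^2$            & $2q+1$    & $y=z=0$     & $x=0$\\
$\Sigma_9$    & $xz^2$            & $2q+1$    & $y=z=0$     & $x=z=0$\\
$\Sigma_{10}$ & $z(y^2+xz)$       & $2q+1$    & $y=z=0$     & $x=z=0$\\
$\Sigma_{11}$ & $z(x+y)^2+xy^2$   & $q+1$     & $x=y=0$     & $x=z=0$\\
$\Sigma_{15}$ & $z^3$             & $q+1$     & $y=z=0$     & $x=z=0$\\ \midrule
$\Sigma_{\cN}$& $0$               & $q^2+q+1$ & $\emptyset$ & $\pi$\\
$\Sigma_{16}$ & $z^3$             & $q+1$     & $\emptyset$ & $z=0$\\
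$\Sigma_{17}$ & $z(x+y)^2$        & $2q+1$    & $\emptyset$ & $z=0$\\
$\Sigma_{18}$ & $x^3+xz^2+cz^3$   & $1$       & $\emptyset$ & $x=z=0$\\
$\Sigma_{19}$ & $xw(x+w)$         & $3q+1$    & $\emptyset$ & $x=w=0$\\
$\Sigma_{20}$ & $x(w^2+\beta xw+\beta cx^2)$ & $q+1$ & $\emptyset$ & $x=w=0$\\
$\Sigma_{21}$ & $xy^2$            & $2q+1$    & $\emptyset$ & $x=z=0$\\
$\Sigma_{22}$ & $xy^2+z^3$        & $q+1$     & $\emptyset$ & $x=z=0$\\
$\Sigma_{23}$ & $x(y^2+xz)$       & $2q+1$    & $\emptyset$ & $x=z=0$\\
\bottomrule
\end{tabular}
\caption{\label{data}Invariants of the planes of Table~\ref{reps}. Here $w=y+z$,
$\beta=1+b^2$, and $n$ is the number of zeros of $\Delta_\pi$ in $\PG(2,q)$.}
\end{table}

\begin{proof}
The column $\Delta_\pi$ is formula \eqref{det}, and the last column is obtained by setting the
diagonal of $M_\pi$ equal to zero.

The column $\pi\cap\cV(\Fq)$ lists the solutions of \eqref{rankone}. These are immediate,
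except perhaps in three rows. For $\Sigma_{11}$ the equations are $y^2=xz$, $x(x+z)=0$ and
$xz=0$, so $x=y=0$. For $\Sigma_{20}$ the second equation is $\beta x^2=0$, so $x=0$, and the
other two give $y=z=0$. For $\Sigma_{21}$ they reduce to $y=0$ and $x^2+xz+a^2z^2=0$, which
forces $x=z=0$ because $\Tr(a^2)=\Tr(a)=1$.

It remains to find $n$. This is clear when $\Delta_\pi$ is zero or a product of linear forms
over $\Fq$; note that the three lines of $\Sigma_{19}$ are concurrent. For $\Sigma_{10}$ and
$\Sigma_{23}$ the curve is a non-singular conic together with a tangent. For $\Sigma_{18}$ the
choice of $c$ leaves only the point $x=z=0$. For $\Sigma_{20}$ the quadratic factor is
irreducible, since $\Tr(\beta c/\beta^2)=1$, and its only zero $x=w=0$ lies on the line $x=0$.
For $\Sigma_{11}$ and $\Sigma_{22}$, after a linear change of variables,
\begin{equation}\label{cusp}
\Delta_\pi=\xi\eta^2+h(\eta,\zeta)\qquad\text{with }h(0,1)\neq0 .
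\end{equation}
Here $(\xi,\eta,\zeta)=(z,x+y,y)$ and $(x,y,z)$, respectively. Such a curve has $q$ points with
$\eta\neq0$ and one point with $\eta=0$.

The point-orbit distributions now follow from \eqref{od}.
\end{proof}

\begin{Theorem}\label{distinct}
The $18$ planes of Table~\ref{reps} lie in pairwise distinct $K$-orbits.
\end{Theorem}
\begin{proof}
For every $q\geq2$, the only coincidences between their point-orbit distributions occur in the
five pairs
\[
\{\Sigma_9,\Sigma_{10}\},\quad\{\Sigma_{11},\Sigma_{15}\},\quad\{\Sigma_{21},\Sigma_{23}\},
\quad\{\Sigma_{20},\Sigma_{22}\},\quad\{\Sigma_3,\Sigma_4\}.
\]
A form \eqref{cusp} is irreducible, because it has degree one in $\xi$ with coprime
coefficients. So in each of the first three pairs exactly one determinant has a repeated
factor, and in the fourth pair exactly one is irreducible. In the last pair both determinants
define two lines, one of them double. The common point of these lines is $(1,0,0)$ for
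$\Sigma_3$, which has rank one, and $(1,1,0)$ for $\Sigma_4$, which has rank two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{five}, \ref{six} and~\ref{seven}, there are at most $5+6+7=18$ orbits of nets
containing a double line. By Lemmas~\ref{duality} and~\ref{distributions}, the planes of
Table~\ref{reps} correspond to such nets and have the stated point-orbit distributions. By
Theorem~\ref{distinct}, these $18$ nets are pairwise inequivalent. Hence they represent all
the orbits.
\end{proof}

\begin{Remark}
It follows that the normal forms of Sections~\ref{several} and~\ref{one} are pairwise
inequivalent. The proof did not require matching them with the rows of Table~\ref{reps}, but
this can be done with the same invariants. The five nets of Theorem~\ref{five} give
$\Sigma_{\cN},\Sigma_7,\Sigma_{16},\Sigma_8,\Sigma_{17}$. In Theorem~\ref{six}, the zero form
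gives $\Sigma_1$, and the five patterns of Lemma~\ref{cubics} give
$\Sigma_{15},\Sigma_9,\Sigma_{19},\Sigma_{20},\Sigma_{18}$. The seven quadruples in the proof
of Theorem~\ref{seven} give
$\Sigma_{11},\Sigma_{22},\Sigma_{10},\Sigma_{23},\Sigma_3,\Sigma_4,\Sigma_{21}$. Each list is
in order of appearance.
\end{Remark}

\section{Comparison with previous work}\label{comparison}

Theorem~\ref{main}, with its representatives and labels, is due to Alnajjarine and Lavrauw
\cite{AL}, and theirs is the only earlier complete proof known to us. It treats nets with and
without base points separately. The nine orbits with a base point are taken from the
classification in \cite{planesqeven}. For the other nine, it uses the orbits of lines in
$\PG(5,q)$ and their stabilisers \cite{lines}, the numbers of lines of given types in a
hyperplane \cite{webs}, and the uniqueness of $\Sigma_{18}$ proved in \cite{CSRD}. For $q=2$
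the reader is referred to a computer calculation. None of these is needed above. In
particular, $\Sigma_{18}$, $\Sigma_{19}$ and $\Sigma_{20}$ are simply the three ways in which
a binary cubic with distinct roots can factor over $\Fq$.

Several ingredients do come from earlier work. Normalising the equations of the conics by
substitutions is the method of Dickson \cite{dickson} and Campbell \cite{campbell}; according
to \cite[Section~5]{AL}, Campbell's list has $17$ classes with a double line and omits
$\Sigma_{18}$. The division by the size of $\pi\cap\pi_{\cN}$ is used in \cite{AL} for nets
with empty base, and our two cases in Section~\ref{one} are the algebraic form of the cases
$H(P)=H(\pi)$ and $H(P)\neq H(\pi)$ considered there. The point-orbit distribution and the
determinant are the invariants used in \cite{AL,planesqeven}. The equality in the proof of
Lemma~\ref{duality} is \cite[Theorem~3.7]{CSRD}, obtained there for $q\geq4$ by counting.
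Reading a square array of coefficients as a cubic form in characteristic two is akin to
Glynn's matrix notation for plane cubics \cite{glynn}.

The simplification comes from the reduction \eqref{ell}, which applies whether or not the net
has a base point, and from the cubic $Yf+Xg$ of Theorem~\ref{six}. Together they give the
upper bound $18$ without computing any stabiliser or orbit size.

\end{document}
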